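\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{tcolorbox}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\dd}{\mathrm{d}}

\title{Edge-weighted Online Stochastic Matching:\\ Beating $1-\frac1e$ by Cloning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Yan proved that edge-weighted online stochastic matching has a polynomial-time $0.645$-competitive algorithm. We give a short, self-contained proof of this result, with the slightly better ratio $\frac{13}{20}$. The algorithm is a policy of Feldman and Molina, which re-solves the basic matching LP, run on a schedule given by one cubic polynomial. The analysis has two steps. An exchange argument shows that the expected offline optimum grows by a factor of at least $u$ if we multiply the arrival rates by $u$ and replace each offline vertex by a geometric number of clones with mean $u$. A coupling then shows that the algorithm collects a $\frac{13}{20u}$ fraction of the enlarged optimum. The proof needs no strengthened LP, no preprocessing and no numerical optimization.
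\end{abstract}

\section{Introduction}

In online bipartite matching, which goes back to Karp, Vazirani and Vazirani \cite{KVV}, the \emph{offline vertices} of a graph are known in advance and the \emph{online vertices} are revealed one at a time. The standard example is a search engine that must assign each query to an advertiser on the spot, with edge weights recording what the advertisers would pay. An algorithm is judged by its \emph{competitive ratio}, the fraction of the offline optimum that it secures in expectation. Against an adversary, the best ratio for unweighted graphs is $1-\frac1e\simeq0.632$ \cite{KVV}.

Feldman, Mehta, Mirrokni and Muthukrishnan \cite{FMMM} replaced the adversary by a known distribution over \emph{types} of online vertices. In this model, called \emph{online stochastic matching}, their Suggested Matching algorithm attains $1-\frac1e$ even with edge weights. For more than a decade, better ratios were known only in restricted settings, such as integral arrival rates \cite{HMZ,BSSX}, vertex weights \cite{HS,HSY} and free disposal \cite{HSY}.

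Yan \cite{Yan24} broke the barrier for the general problem with a polynomial-time $0.645$-competitive algorithm. We know two routes to this theorem. The first is Yan's own, later refined to give $0.650$ \cite{QFZW} and $0.662$ \cite{Yan26}. It solves the strengthened LP of Jaillet and Lu \cite{JL}, reduces the instance to two classes of types, and treats the classes differently in several stages. The analysis controls the correlation between offline vertices and balances the classes numerically. The second route gives $0.7002$ \cite{AA} and $0.7004$ \cite{FM}. It rests on the weighted \emph{Poisson--exponential identity} of D\"utting, Feldman and Molina \cite[Theorem H.1]{DFM}, a substantial theorem which says that the expected offline optimum equals the expected value of the matching LP with independent mean-one exponential capacities. The argument of \cite{FM} combines this identity with a monotonicity lemma for optimal flows and an integral equation that is evaluated numerically.

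\subsection{Our Contributions and New Techniques}

We prove from first principles that there is a polynomial-time $\frac{13}{20}$-competitive algorithm (Theorem~\ref{thm:main}). The model and the definition of the ratio are those of \cite{Yan24}, but the algorithm is not Yan's. It is the policy of Feldman and Molina \cite[Section 3.1]{FM} with a new, explicit schedule. Lemma~\ref{lem:indep}, which says that this policy keeps the offline vertices independent, is theirs. So is the plan of generating the set of available vertices from random capacities and averaging an offline solution given that set. We add two ideas, which replace the rest of their argument at the price of a smaller constant.

\paragraph{Cloning the Offline Vertices}
In place of the Poisson--exponential identity we prove a discrete, one-sided version of it (Theorem~\ref{thm:clone}). Its only combinatorial ingredient is that an unmatched online vertex can be matched to a fresh clone of any of its neighbors.

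\paragraph{A Separate Coupling at Each Time}
In the analysis of \cite{FM}, a vertex is available as long as its capacity exceeds a rising threshold. Vertices of small capacity then count for little, and the monotonicity lemma is used to make up for this. However, only the distribution of the available set at each single time matters, so the coupled sets need not be nested. We favor small capacities early and large ones late, in such a way that every vertex is available for the same expected time whatever its capacity. We then need to know nothing about the structure of the offline solution.

\subsection{Related Work}

For unweighted matching, the optimal ratio under Poisson arrivals is $1-e^{1-e}\simeq0.8206$ \cite{DFM}, and the same holds for edge weights with free disposal \cite{AA}. Without free disposal, no algorithm is $0.7015$-competitive \cite{AA,FM}. Chen, Huang, Li and Tang \cite{CHLT} adapted Yan's three stages to prophet secretary matching and obtained $0.641$ there.

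The identity of \cite{DFM} was proved through random supermodular functions and an Euler-characteristic formula. In work on the unweighted problem, Xu \cite{Xu} gave another proof by optional stopping (see the account in \cite{FM}). The ingredients of our Section~\ref{sec:clone} are classical. The marginal values in Lemma~\ref{lem:exchange} are the buyers' payoffs and the minimum prices of the assignment market \cite{Leonard}, and the geometric distribution evolves as in the Yule process. Giving up unmatched offline vertices on purpose appears earlier as vertex attenuation \cite{Attenuate}.

\section{Preliminaries}

\paragraph{Edge-weighted Online Stochastic Matching}
An instance consists of a finite set $I$ of online types, a finite set $J$ of offline vertices, edges $E\subseteq I\times J$ with weights $w_{ij}\ge0$, and arrival rates $\lambda_i>0$. The algorithm knows the instance. It must match each arriving vertex to an unmatched neighbor or discard it, at once and for good. We write $\ALG$ for the expected weight of its matching and $\OPT$ for the expected maximum weight of a matching in the realized graph. The algorithm is \emph{$\Gamma$-competitive} if $\ALG\ge\Gamma\cdot\OPT$ on every instance.

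\paragraph{Poisson Arrivals}
As in \cite{Yan24}, the vertices of each type $i$ arrive during $[0,1]$ according to an independent Poisson process of rate $\lambda_i$. The model of \cite{FMMM} has instead exactly $\Lambda=\sum_i\lambda_i$ arrivals, each independently of type $i$ with probability $\lambda_i/\Lambda$. Any $\Gamma$-competitive algorithm for one model yields a $(\Gamma-o(1))$-competitive algorithm for the other as $\Lambda\to\infty$, with the same time complexity \cite[Theorem 1]{Yan26}. Our result therefore also gives $0.645$ in that model for large $\Lambda$.

\paragraph{Suggested Matching}
For a set $A\subseteq J$ and a capacity $c\ge0$, let $\LP(A,c)$ denote both the following program and its value. Variables indexed by non-edges are zero.
\begin{alignat*}{2}
    \mbox{maximize}\quad & \sum_{(i,j)\in E} w_{ij}x_{ij} \\
    \mbox{subject to}\quad & \sum_{j\in J}x_{ij}\le\lambda_i &\quad& \forall i\in I\\
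    & \sum_{i\in I}x_{ij}\le c\cdot\one[j\in A] && \forall j\in J\\
    & x_{ij}\ge0 && \forall (i,j)\in E
\end{alignat*}
This is a transportation problem, and we fix a deterministic strongly polynomial algorithm for it \cite{Orlin}. Suggested Matching solves $\LP(J,1)$ once and offers each arrival of type $i$ to $j$ with probability $x_{ij}/\lambda_i$.

\section{Cloning the Offline Vertices}
\label{sec:clone}

Let $W(G)$ be the maximum weight of a matching in a bipartite graph $G$. For an online vertex $a$, let $G-a$ be $G$ with $a$ deleted. For an offline vertex $b$, let $G+b$ be $G$ with a \emph{clone} of $b$ added, that is, a new vertex with the same neighbors and edge weights.

\begin{lemma}
\label{lem:exchange}
Every finite edge-weighted bipartite graph $G$ satisfies
\[
    \sum_{a\ \mathrm{online}}\big(W(G)-W(G-a)\big)+\sum_{b\ \mathrm{offline}}\big(W(G+b)-W(G)\big)\ \ge\ W(G).
\]
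\end{lemma}

\begin{proof}
All terms are non-negative. If $(a,b)$ is an edge, the terms of $a$ and $b$ add up to $W(G+b)-W(G-a)$. This is at least the weight of $(a,b)$, because any matching of $G-a$ can be extended by joining $a$ to the clone of $b$. Now sum over the edges of a maximum-weight matching of $G$.
\end{proof}

For a real number $u\ge1$, let $G_u$ be the random graph with $N_i$ online vertices of each type $i$ and $K_j$ copies of each offline vertex $j$, with edges and weights inherited from the instance. All these counts are independent, $N_i$ is Poisson with mean $u\lambda_i$, and $K_j$ is geometric on $\{1,2,\dots\}$ with mean $u$. For $u=1$ every $K_j$ equals $1$, so $\E[W(G_1)]=\OPT$.

\begin{theorem}
\label{thm:clone}
For every $u\ge1$, we have $\E[W(G_u)]\ge u\cdot\OPT$.
\end{theorem}

\begin{proof}
The Poisson probabilities $\pi_n=e^{-u\lambda_i}(u\lambda_i)^n/n!$ and the geometric probabilities $\gamma_k=(u-1)^{k-1}/u^k$ (with $\gamma_0=0$) have derivatives in $u$ given by
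\[
    u\,\pi_n'=n\pi_n-(n+1)\pi_{n+1},\qquad u\,\gamma_k'=(k-1)\gamma_{k-1}-k\gamma_k.
\]
Multiplying by a function $f$ of at most linear growth and summing, we get
\[
    u\frac{\dd}{\dd u}\E[f(N_i)]=\E\big[N_i\big(f(N_i)-f(N_i-1)\big)\big],\qquad
    u\frac{\dd}{\dd u}\E[f(K_j)]=\E\big[K_j\big(f(K_j+1)-f(K_j)\big)\big].
\]
Termwise differentiation is valid because the probabilities and their derivatives decay geometrically, uniformly for bounded $u$. Let $F(u)=\E[W(G_u)]$. Since $W(G_u)$ is a function of the independent counts and grows at most linearly in them, the product rule gives
\[
    uF'(u)=\E\Big[\sum_{a\ \mathrm{online}}\big(W(G_u)-W(G_u-a)\big)+\sum_{b\ \mathrm{offline}}\big(W(G_u+b)-W(G_u)\big)\Big].
\]
By Lemma~\ref{lem:exchange}, $uF'(u)\ge F(u)$. Hence $F(u)/u$ is non-decreasing, and $F(1)=\OPT$.
\end{proof}

\section{Re-solved Suggested Matching}

\subsection{Algorithm}

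Every offline vertex starts \emph{open}. It becomes \emph{closed} when it is matched or when the algorithm gives it up. We will keep each vertex open at time $t$ with probability $q(t)$, by closing it at rate $h(t)$, where
\[
    q(t)=1-t+0.75t^2-0.4t^3,\qquad h(t)=-\frac{q'(t)}{q(t)}.
\]
Suggested Matching corresponds to the schedule $e^{-t}$. We measure the deviation from it by\footnote{Our $q$ is the unique cubic with $q(0)=1$, $h(0)=1$, $h(1)=2$ and $\int_0^1d(t)\,\dd t=0$. All decimals in this section are exact.}
\[
    d(t)=q(t)+q'(t)=0.5t-0.45t^2-0.4t^3.
\]

\begin{fact}
\label{fact:cubic}
For every $\xi\in[-1.8,1]$, the function $q+\xi d$ maps $[0,1]$ into $[0,1]$, and its integral over $[0,1]$ is $\frac{13}{20}$.
\end{fact}

\begin{proof}
The integral of $q$ is $1-0.5+0.25-0.1=0.65$, and that of $d$ is $0.25-0.15-0.1=0$. By linearity in $\xi$, it suffices to check the range of
\begin{align*}
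    q+d&=1-0.5t+0.3t^2-0.8t^3,\\
    q-1.8d&=1-1.9t+1.56t^2+0.32t^3.
\end{align*}
Both are at most $1$, since $0.3\le0.5$ and $1.56+0.32\le1.9$. Both are non-negative, since the first equals $(1-t)(1+0.5t+0.8t^2)$ and the second is at least $(1-t)^2$.
\end{proof}

We have $q=(1-t)+t^2(0.75-0.4t)>0$ on $[0,1]$, and $h=1-d/q$. Taking $\xi=\pm1$ in Fact~\ref{fact:cubic} gives $0\le h\le2$, so the probabilities below are well defined.

\begin{tcolorbox}
    \textbf{Re-solved Suggested Matching} (the policy of \cite{FM} with schedule $q$)\\[1ex]
    Give each offline vertex an independent Poisson clock of rate $2$. At time $t$, let $A$ be the set of open vertices and let $x$ be the optimal solution computed for $\LP(A,h(t))$.\\[1ex]
    \emph{When an online vertex of type $i$ arrives at time $t$:}
    \begin{itemize}[itemsep=0pt,topsep=4pt]
        \item Pick at most one vertex of $A$, choosing $j$ with probability $x_{ij}/\lambda_i$. Match the arrival to the chosen vertex and close that vertex. If none is picked, discard the arrival.
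    \end{itemize}
    \emph{When the clock of an open vertex $j$ rings at time $t$:}
    \begin{itemize}[itemsep=0pt,topsep=4pt]
        \item Close $j$ with probability $\frac12\big(h(t)-\sum_ix_{ij}\big)$.
    \end{itemize}
\end{tcolorbox}

The algorithm solves one transportation problem per arrival and at most one per ring. There are $2|J|$ rings in expectation, so it runs in polynomial time.\footnote{For a worst-case bound, halt after $2000|J|$ rings. By Markov's inequality this happens with probability at most $0.001$, independently of the arrivals. It thus costs at most $0.001\cdot\OPT$ and leaves a ratio of $0.649$.}

\subsection{Analysis}

Let $A_t$ be the set of open vertices at time $t$.

\begin{lemma}[\cite{FM}]
\label{lem:indep}
The set $A_t$ contains each offline vertex independently with probability $q(t)$, and
\[
    \ALG=\int_0^1\E\big[\LP(A_t,h(t))\big]\,\dd t.
\]
\end{lemma}

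\begin{proof}
An open vertex $j$ is matched at rate $\sum_ix_{ij}$ and given up at rate $h(t)-\sum_ix_{ij}$. So $A_t$ is a finite Markov chain whose only transitions are $A\to A\setminus\{j\}$ for $j\in A$, each at rate $h(t)$. These rates determine its law, and they are also the rates of the process in which the vertices close independently at rate $h(t)$. In that process a vertex is open at time $t$ with probability $\exp(-\int_0^th)=q(t)$. Finally, in state $A$ the algorithm gains weight at rate $\sum_{i,j}w_{ij}x_{ij}=\LP(A,h(t))$.
\end{proof}

It remains to turn a maximum-weight matching of $G_u$ into feasible solutions of these LPs.

\begin{theorem}
\label{thm:main}
On every instance of edge-weighted online stochastic matching, Re-solved Suggested Matching satisfies $\ALG\ge\frac{13}{20}\cdot\OPT$. In particular, the problem has a polynomial-time $0.645$-competitive algorithm.
\end{theorem}

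\begin{proof}
Since $e<2.8$, we can fix an integer $u$ with $\theta=(1-1/u)^u\ge1/2.8$. Draw $G_u$ and choose a maximum-weight matching in it by a fixed rule. Let $X_{ij}$ count the edges of this matching between vertices of type $i$ and copies of $j$, so that
\[
    \sum_{j}X_{ij}\le N_i,\qquad \sum_{i}X_{ij}\le K_j,\qquad \sum_{(i,j)\in E}w_{ij}X_{ij}=W(G_u).
\]
We have $\Pr[K_j>u]=\theta$, and $\E[K_j\mid K_j>u]=2u$ because $K_j$ is memoryless. Therefore $\xi_j=1-\one[K_j>u]/\theta$ satisfies
\[
    \xi_j\in[-1.8,1],\qquad \E[\xi_j]=0,\qquad \E[K_j\xi_j]=-u.
\]

Fix a time $t$. Using independent coins, put each $j\in J$ into a set $B_t$ with probability $q(t)+\xi_jd(t)$, which lies in $[0,1]$ by Fact~\ref{fact:cubic}. The pairs $(K_j,\one[j\in B_t])$ are independent of one another and of the counts $N_i$. Moreover,
\[
    \Pr[j\in B_t]=q(t),\qquad \E[K_j\mid j\in B_t]=\frac{u\,q(t)-u\,d(t)}{q(t)}=u\,h(t).
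\]
By Lemma~\ref{lem:indep}, $B_t$ has the same distribution as $A_t$. Define
\[
    y_{ij}=\frac1u\,\one[j\in B_t]\;\E[X_{ij}\mid B_t].
\]
This is a feasible solution of $\LP(B_t,h(t))$, since for all $i\in I$ and $j\in B_t$,
\[
    \sum_{j'\in J}y_{ij'}\le\frac1u\,\E[N_i\mid B_t]=\lambda_i,\qquad
    \sum_{i'\in I}y_{i'j}\le\frac1u\,\E[K_j\mid B_t]=h(t).
\]
Taking the expectation of its objective value, and then averaging over the coins, we obtain
\[
    \E\big[\LP(A_t,h(t))\big]\ \ge\ \frac1u\sum_{(i,j)\in E}w_{ij}\,\E\big[X_{ij}\one[j\in B_t]\big]
    \ =\ \frac1u\sum_{(i,j)\in E}w_{ij}\,\E\big[X_{ij}\big(q(t)+\xi_jd(t)\big)\big].
\]

Now integrate over $t\in[0,1]$. By Fact~\ref{fact:cubic}, the factor $q(t)+\xi_jd(t)$ integrates to $\frac{13}{20}$ whatever the value of $\xi_j$. Lemma~\ref{lem:indep} and Theorem~\ref{thm:clone} then give
\[
    \ALG\ \ge\ \frac{13}{20}\cdot\frac{\E[W(G_u)]}{u}\ \ge\ \frac{13}{20}\cdot\OPT.\qedhere
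\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} M.~Afshinmehr and A.~Ashuri. (Almost) tight bounds for weighted online stochastic matching. arXiv:2612.35387, 2026.

\bibitem{Attenuate} B.~Brubach, K.~A. Sankararaman, A.~Srinivasan and P.~Xu. Attenuate locally, win globally: An attenuation-based framework for online stochastic matching with timeouts. arXiv:1804.08062, 2018.

\bibitem{BSSX} B.~Brubach, K.~A. Sankararaman, A.~Srinivasan and P.~Xu. Online stochastic matching: New algorithms and bounds. \emph{Algorithmica}, 2020.

\bibitem{CHLT} Z.~Chen, Z.~Huang, D.~Li and Z.~G. Tang. Prophet secretary and matching: The significance of the largest item. arXiv:2411.01191, 2024.

\bibitem{DFM} P.~D\"utting, M.~Feldman and M.~Molina. Optimal online stochastic matching. arXiv:2610.19866, 2026.

\bibitem{FMMM} J.~Feldman, A.~Mehta, V.~Mirrokni and S.~Muthukrishnan. Online stochastic matching: Beating $1-1/e$. In \emph{FOCS}, 2009.

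\bibitem{FM} M.~Feldman and M.~Molina. Online weighted stochastic matching: Nearly tight bounds and separations. arXiv:2612.37654, 2026.

\bibitem{HMZ} B.~Haeupler, V.~Mirrokni and M.~Zadimoghaddam. Online stochastic weighted matching: Improved approximation algorithms. In \emph{WINE}, 2011.

\bibitem{HS} Z.~Huang and X.~Shu. Online stochastic matching, Poisson arrivals, and the natural linear program. In \emph{STOC}, 2021.

\bibitem{HSY} Z.~Huang, X.~Shu and S.~Yan. The power of multiple choices in online stochastic matching. In \emph{STOC}, 2022.

\bibitem{JL} P.~Jaillet and X.~Lu. Online stochastic matching: New algorithms with better bounds. \emph{Mathematics of Operations Research}, 2014.

\bibitem{KVV} R.~M. Karp, U.~V. Vazirani and V.~V. Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem{Leonard} H.~B. Leonard. Elicitation of honest preferences for the assignment of individuals to positions. \emph{Journal of Political Economy}, 1983.

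\bibitem{Orlin} J.~B. Orlin. A faster strongly polynomial minimum cost flow algorithm. \emph{Operations Research}, 1993.

\bibitem{QFZW} G.~Qiu, Y.~Feng, S.~Zhou and X.~Wu. Improved competitive ratio for edge-weighted online stochastic matching. In \emph{WINE}, 2023. arXiv:2302.05633.

\bibitem{Xu} Xu. Online stochastic matching: Balanced flows and improved integral-rate bounds. arXiv:2612.22276, 2026.

\bibitem{Yan24} S.~Yan. Edge-weighted online stochastic matching: Beating $1-\frac1e$. In \emph{SODA}, 2024. arXiv:2210.12543.

\bibitem{Yan26} S.~Yan. Edge-weighted online stochastic matching under Jaillet-Lu LP. In \emph{ICALP}, 2026. arXiv:2504.17392.

\end{thebibliography}

\end{document}
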